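\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,indentfirst}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\preq}{\preccurlyeq}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\dd}{\mathfrak{d}}

\begin{document}

\title{Generating the self-map monoid over an arbitrary closed submonoid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $E$ be the monoid of self-maps of a countably infinite set. Call two submonoids equivalent if they become equal once finitely many maps are adjoined. Mesyan proved that the closed submonoids with large stabilizers and dense a.e.\ injective maps form five equivalence classes. We characterize each of these classes among all closed, and even all analytic, submonoids. In particular, such a submonoid $M$ is equivalent to $E$ if and only if $E=u_0Mu_1Mu_2Mu_3$ for some $u_i\in E$, and three factors $M$ are sometimes needed. We deduce that the least number of maps needed to generate $E$ over $M$ is always $0$, $1$, $2$, the dominating number, or $2^{\aleph_0}$. On the other hand, if either of Mesyan's two hypotheses is dropped, then every analytic preorder embeds in the ordering of the resulting classes. This answers several questions of Mesyan, Mitchell, Morayne, and P\'eresse.
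\end{abstract}

\section{Introduction}

Let $\Omega=\omega$ be the set of natural numbers, and give the monoid $E=\mathrm{Self}(\Omega)$ the function topology. Maps act on the right. For $X,Y\subseteq E$, write $X\preq Y$ if $X$ lies in the monoid $\langle Y\cup U\rangle$ generated by $Y$ and some finite $U\subseteq E$. Write $X\approx Y$ if $X\preq Y\preq X$, and $X\prec Y$ if $X\preq Y\not\preq X$. The corresponding relations for permutation groups are due to Bergman and Shelah~\cite{BS}, who found that the closed subgroups of $\mathrm{Sym}(\Omega)$ form four classes.

Mesyan~\cite{M} studied closed submonoids $M\subseteq E$ under two hypotheses. The first, \emph{large stabilizers}, is that $M\approx M_{(\Sigma)}$ for every finite $\Sigma\subseteq\Omega$, where $M_{(\Sigma)}$ is the pointwise stabilizer. The second, \emph{dense a.e.\ injective maps}, is that the members of $M$ that are injective off a finite set are dense in $M$. His main theorem places each such $M$, according to the forward orbits $\alpha M_{(\Sigma)}$, in the class of one of the monoids
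\[
N_1=E\ \succ\ N_2=E_\leq\ \succ\ N_3=E_{(A)}\ \succ\ N_4=E(\rho_0)\ \succ\ N_5=\{1\}.
\]
Here $E_\leq$ consists of the maps with $\alpha f\leq\alpha$ for all $\alpha$, $E_{(A)}$ of those taking each set $\{2i,2i+1\}$ into itself, and $E(\rho_\gamma)$ of those with $\alpha f\in\{\alpha,\gamma\}$ for all $\alpha$.

Our main goal is to do without both hypotheses. For every analytic submonoid $M$, and so for the endomorphism monoid of every relational structure on $\Omega$, we give necessary and sufficient conditions for $N_j\preq M$ and for $M\preq N_j$ (Theorem~\ref{main}). These come with optimal bounds on the lengths of the words involved. For $j=2,3,4$, if $N_j\preq M$, then already $N_j\subseteq uMv$ for some $u,v\in E$. For $j=1$, three factors $M$ always suffice, and two need not.

We also determine the \emph{relative rank} of $M$, the least cardinality of a set $U$ with $\langle M\cup U\rangle=E$. It is at most $2$, or the dominating number $\dd$, or $\cc=2^{\aleph_0}$, and Theorem~\ref{rank} says which. Earlier, Higgins, Howie, Mitchell, and Ru\v{s}kuc~\cite{HHMR} showed that sets dominated by countably many maps have uncountable relative rank. Mitchell, Morayne, P\'eresse, and Quick~\cite{MMPQ} obtained the values $0,1,2,\dd$ for endomorphism monoids of preorders, bipartite graphs, and tolerances.

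One might hope to go on and list all the other classes of closed submonoids. Mesyan, Mitchell, Morayne, and P\'eresse~\cite{MMMP} doubted that a usable classification of $\approx$-classes exists. They constructed arbitrarily large finite antichains of closed subsemigroups, and a chain of $\aleph_1$ classes of subsemigroups that need not be closed. They asked how many classes there are, how many contain closed subsemigroups, which preorders embed in $\preq$, and whether there are infinite antichains, infinite descending chains, or covering pairs. We show that every analytic preorder embeds among the closed submonoids, even if one of Mesyan's hypotheses is retained (Corollary~\ref{wild}). Thus there are exactly $\cc$ classes of closed submonoids, and they cannot be classified by countable structures. There are $2^{\cc}$ classes in all. We find a covering pair among closed submonoids, but do not settle the covering question for arbitrary ones.

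\section{Conventions}

When convenient, we replace $\omega$ by another countably infinite set in the role of $\Omega$. By Sierpi\'nski's theorem~\cite{S}, every countable subset of $E$ lies in a $2$-generated subsemigroup. So $U$ may be taken countable, or of size at most $2$, in the definition of $\preq$. In particular, a countable union of sets $\preq Y$ is again $\preq Y$.

A \emph{piece} of a topological space is a nonempty open subset; pieces of a subspace are taken in the relative topology. A \emph{family} $(f_y)_{y\in Y}$ is a continuous map $y\mapsto f_y$ from a nonempty separable metric space $Y$ to $E$. It is \emph{complete} if $Y$ is. For $V\subseteq Y$ we put $f_V=\{f_y:y\in V\}$. Nonempty subsets of $E$ are regarded as families by means of inclusion.

A nonempty subset of $E$ is \emph{analytic} if it is the range of a complete family. Closed sets, and more generally Borel sets, are analytic. Analytic sets have the Baire property, and the uncountable ones contain nonempty perfect sets; see~\cite{K}.

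We will use the following standard observation three times.

\begin{lemma}\label{kernel}
Let $Y$ be a separable metric space, and $\mathcal I$ a $\sigma$-ideal of subsets of $Y$ with $Y\notin\mathcal I$. Then $Y$ has a nonempty closed subset none of whose pieces is in $\mathcal I$.
\end{lemma}

\begin{proof}
The union of the open sets in $\mathcal I$ is a union of countably many of them, so it is in $\mathcal I$. Take its complement.
\end{proof}

\section{Small sets}

\begin{definition}
A set $X\subseteq E$ \emph{disperses} $\Sigma\subseteq\Omega$ if, for all finite $\Delta\subseteq\Sigma$ and $\Gamma\subseteq\Omega$, some member of $X$ maps $\Delta$ injectively into $\Omega\setminus\Gamma$. We call $X$
\begin{enumerate}
\item[] \emph{$1$-small} if it disperses no infinite set;
\item[] \emph{$2$-small} if every forward orbit $\alpha X$ is finite;
\item[] \emph{$3$-small} if the numbers $|\alpha X|$ have a common finite bound;
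\item[] \emph{$4$-small} if there are $c\in E$ and a finite $\Gamma\subseteq\Omega$ with $\alpha X\subseteq\Gamma\cup\{\alpha c\}$ for all $\alpha$.
\end{enumerate}
A countable union of $j$-small sets is called \emph{$\sigma$-$j$-small}.
\end{definition}

Singletons are $j$-small, as are subsets of $j$-small sets. A set and its closure disperse the same subsets of $\Omega$, so the Baire category theorem gives the following.

\begin{lemma}\label{notsmall}
If $Y\subseteq E$ is nonempty and closed, and each piece of $Y$ disperses an infinite set, then $Y$ is not $\sigma$-$1$-small.\qed
\end{lemma}

\begin{lemma}\label{product}
A product $XX'$ of $j$-small sets is $j$-small. Hence, if $X$ is $\sigma$-$j$-small and $U\subseteq E$, then $\langle X\cup U\rangle$ is a union of at most $|U|+\aleph_0$ sets that are $j$-small.
\end{lemma}

\begin{proof}
The cases $j=2,3$ are clear. For $j=4$, in the obvious notation, $\alpha XX'\subseteq\Gamma'\cup\Gamma c'\cup\{\alpha cc'\}$.

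For $j=1$, suppose that $XX'$ disperses an infinite set $\Sigma$. Choose $f_n\in X$ and $g_n\in X'$ such that $f_ng_n$ takes the first $n$ points of $\Sigma$ to distinct points greater than $n$. After passing to a subsequence, we may assume that for each $\alpha\in\Sigma$ the sequence $\alpha f_n$ either tends to infinity or has an eventual value $\bar\alpha$. Any two points of $\Sigma$ have distinct images under $f_n$ for large $n$. So $X$ disperses the set of points of the first kind. Likewise, the values $\bar\alpha$ are distinct, and $X'$ disperses the set of these values. One of the two sets is infinite.
\end{proof}

Recall that $\dd$ is the least cardinality of a set $D\subseteq E$ such that each member of $E$ is bounded pointwise by a member of $D$. One has $\aleph_1\leq\dd\leq\cc$.

\begin{lemma}\label{cover}
$E$ is not a union of fewer than $\dd$ sets that are $1$-small.
\end{lemma}

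\begin{proof}
Let $X$ be $1$-small and $\alpha\in\Omega$. Since $X$ does not disperse $\{\alpha,\alpha+1,\dots\}$, there is a finite set $\Gamma_\alpha$ into which every injective member of $X$ sends some point $\geq\alpha$. Then $\alpha f\leq\max\Gamma_\alpha$ for every strictly increasing $f\in X$. So a single map bounds all strictly increasing members of $X$. Since every map is bounded by a strictly increasing one, the lemma follows.
\end{proof}

The next result is a routine extension of upper bounds in~\cite{M}.

\begin{proposition}\label{upper}
Let $X\subseteq E$ and $j\in\{2,3,4\}$. Then $X\preq N_j$ if and only if $X$ is $\sigma$-$j$-small. If $X$ is $2$-small, then $X\subseteq uN_2$ for some $u\in E$.
\end{proposition}

\begin{proof}
Since $N_j$ is $j$-small, Lemma~\ref{product} gives the forward implication. For the converse we may assume that $X$ is nonempty and $j$-small.

If $j=2$, take an injective $u$ with $\alpha u\geq\max\alpha X$ for all $\alpha$. Then $X\subseteq uN_2$.

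If $j=3$, let $n$ bound the numbers $|\alpha X|$, and label the points of $\Omega$ by $\Omega\times\{0,1\}^n$. The monoid $G_i$ of maps that alter at most the $i$th binary digit of each label is conjugate to $N_3$. Let $u$ take $\alpha$ to $(\alpha,0,\dots,0)$, and let $v$ take $\{\alpha\}\times\{0,1\}^n$ onto $\alpha X$. Then $X\subseteq uG_1\cdots G_nv$.

If $j=4$, write $\Gamma=\{\gamma_0,\dots,\gamma_{n-1}\}$. Put $\alpha u=\alpha+n$, $(\alpha+n)v=\alpha c$, and $iv=\gamma_i$ for $i<n$. Then $X\subseteq uE(\rho_0)\cdots E(\rho_{n-1})v$, and each $E(\rho_i)$ is conjugate to $N_4$.
\end{proof}

\section{Three lemmas}

For lower bounds, the forward orbits of stabilizers will be replaced by those of pieces.

\begin{definition}
A family $(f_y)_{y\in Y}$ is \emph{$j$-wide} if, for all pieces $V_1,\dots,V_r$ of $Y$ and all $m\in\omega$, there is an $\alpha\in\Omega$ such that each of the sets $\alpha f_{V_i}$ contains
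\begin{enumerate}
\item[] more than $m$ points, if $j=2$;
\item[] two distinct points, both greater than $m$, if $j=3$;
\item[] two distinct points, at least one greater than $m$, if $j=4$.
\end{enumerate}
\end{definition}

To handle products, we pass to limits along ultrafilters. This device is modeled on Rosenthal's dichotomy~\cite{R} and the work of Bourgain, Fremlin, and Talagrand~\cite{BFT}, where badly discontinuous limits of continuous functions give rise to independent sequences.

Let $p$ be an ultrafilter on $\Omega$. Two maps have the same \emph{germ} at $p$ if they agree on a member of $p$. A germ is \emph{constant} if it is the germ of a constant map. For $g\in E$, let $pg$ be the ultrafilter of sets whose preimages under $g$ lie in $p$. If $g$ and $g'$ have the same germ at $p$, then $pg=pg'$, and
\begin{equation}\label{germ}
gh,\ g'h' \text{ have the same germ at } p\iff h,\ h'\text{ have the same germ at } pg.
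\end{equation}
In particular, $gh$ has constant germ at $p$ exactly when $h$ has constant germ at $pg$. This is always so if $g$ has constant germ at $p$.

Call a family $(f_y)_{y\in Y}$ \emph{$j$-wide at $p$} if, for each piece $V$, the set $f_V$ has infinitely many germs at $p$ (for $j=2$), at least two nonconstant germs (for $j=3$), or at least two germs, not both constant (for $j=4$). Such a family is $j$-wide. Indeed, given finitely many maps, there is a member of $p$ at each point of which those with distinct germs take distinct values, and those with nonconstant germs take values greater than $m$.

\begin{lemma}\label{factor}
Let $(g_y)_{y\in Y}$ and $(h_y)_{y\in Y}$ be families, and suppose that the family $f_y=g_yh_y$ is $j$-wide at $p$. Then the restriction of $g$ or of $h$ to some nonempty subset of $Y$ is $j$-wide at some ultrafilter.
\end{lemma}

\begin{proof}
Germs are taken at $p$. Call a nonempty $Z\subseteq Y$ \emph{good} if the restriction of $f$ to $Z$ is $j$-wide at $p$. Pieces of good sets are good. If $Z$ is good and $g_Z$ has only one germ, then by~(\ref{germ}) the restriction of $h$ to $Z$ is $j$-wide at $pg_y$, for any $y\in Z$. So assume that $g_Z$ has at least two germs whenever $Z$ is good.

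If $j=4$, then $g$ is $4$-wide at $p$, because $g_y$ has nonconstant germ whenever $f_y$ does. If $j=3$, then the set of $y$ for which $f_y$ has nonconstant germ is good, and on this set $g$ is $3$-wide at $p$.

Let $j=2$, and suppose that $g$ is not $2$-wide at $p$. Then $g_Z$ has finitely many germs for some good $Z$. Choose $Z$ with this number least, and split it into nonempty sets $Z_0$ and $Z_1$ on each of which $g$ has fewer germs. Since $Z_0$ is not good, $Z$ has a piece $V$ such that $f_{V\cap Z_0}$ has finitely many germs. For every piece $V'$ of $V$, the set $f_{V'\cap Z_1}$ must then have infinitely many. So $V\cap Z_1$ is good, contrary to the choice of $Z$.
\end{proof}

For $j\in\{2,3,4\}$, the monoid $N_j$ is a product $\prod_{n\in\omega}D_n$ of finite sets. Here $D_n$ is $\{0,\dots,n\}$, the set $\{2i,2i+1\}$ containing $n$, or $\{0,n\}$, respectively.

\begin{lemma}\label{necessary}
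Let $(x_y)_{y\in P}$ be a complete family with range $X$, and let $j\in\{2,3,4\}$. If $N_j\preq X$, then the restriction of the family to some nonempty subset of $P$ is $j$-wide.
\end{lemma}

\begin{proof}
The compact space $N_j$ is covered by countably many sets $u_0Xu_1\cdots Xu_k$ with $u_i\in E$. Fix one whose intersection with $N_j$ is not meager in $N_j$. Then $k\geq1$. For $y=(y_1,\dots,y_k)\in P^k$ put
\[
f_y=u_0x_{y_1}u_1\cdots x_{y_k}u_k.
\]
By Lemma~\ref{kernel}, the closed set $\{y:f_y\in N_j\}$ has a nonempty closed subset $Y$ such that $f_V$ is nonmeager in $N_j$ for every piece $V$ of $Y$.

Let $p$ be a nonprincipal ultrafilter. We claim that $(f_y)_{y\in Y}$ is $j$-wide at $p$. For a piece $V$, the set $f_V$ is analytic and nonmeager. Hence it is comeager in a set $B\subseteq N_j$ obtained by prescribing finitely many coordinates. Let $\theta$ be a homeomorphism of $B$ that applies a cycle of length $|D_n|$ in each of the other coordinates $n$. By the Baire category theorem, there is an $e\in B$ with $e,\theta(e),\theta^2(e),\dots$ all in $f_V$. If $j=2$, these maps have distinct germs. If $j=3$, then $e$ and $\theta(e)$ have distinct nonconstant germs. If $j=4$, their germs are those of the identity and of the constant map $0$. This proves the claim.

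Now apply Lemma~\ref{factor} repeatedly. A family whose range is a single map $u_i$ is not $j$-wide. So for some $i$, the family $y\mapsto x_{y_i}$ is $j$-wide on a nonempty $Z\subseteq Y$. Let $Z'\subseteq P$ be the $i$th projection of $Z$. The preimage in $Z$ of a piece of $Z'$ is a piece of $Z$, so $(x_y)_{y\in Z'}$ is $j$-wide.
\end{proof}

The converse uses a tree construction of the kind found in~\cite{BS} and~\cite{M}.

\begin{lemma}\label{sufficient}
Let $(x_y)_{y\in P}$ be a complete family with range $X$, whose restriction to some nonempty $Y\subseteq P$ is $j$-wide. Then $N_j\subseteq uKv$ for some $u,v\in E$ and some compact $K\subseteq X$.
\end{lemma}

\begin{proof}
We construct points $\alpha_n$, a map $v$, and pieces $V_s$ of $Y$ for $s\in D_0\times\dots\times D_{n-1}$, with the following properties. For $d\in D_n$, the piece $V_{sd}$ lies in $V_s$ and has diameter at most $2^{-n}$, and $\alpha_nx_{V_{sd}}$ consists of a single point, which $v$ takes to $d$.

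At the start of stage $n$, the map $v$ will have been defined on a finite set $\Gamma$. It is enough to choose $\alpha_n$ and extend $v$ to finitely many more points so that, for all $s$ of length $n$ and all $d\in D_n$, some point of $\alpha_nx_{V_s}$ is taken to $d$. The pieces $V_{sd}$ then exist by continuity.

Suppose first that the restriction to $Y$ is $2$-wide. Start with $V_\emptyset=Y$. At stage $n$, choose $\alpha_n$ so that each $\alpha_nx_{V_s}$ has more than $|\Gamma|+|D_0\times\dots\times D_n|$ points. Pick distinct points $\beta_{sd}\in\alpha_nx_{V_s}\setminus\Gamma$, and put $\beta_{sd}v=d$.

Otherwise $j\in\{3,4\}$. Let $B_0,B_1,\dots$ be pieces forming a base for $Y$, and let $\delta_m\in\Omega$ witness $j$-wideness for $B_0,\dots,B_m$ and $m$. Restrict $m$ to an infinite set along which every limit
\[
\ell_i=\lim_m|\delta_mx_{B_i}|\in\omega\cup\{\infty\}
\]
exists. Some $\ell_i$ is finite, since the restriction is not $2$-wide. Let $B=B_i$ with $\ell_i$ least. Every piece $V\subseteq B$ contains a member of the base, so
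\begin{equation}\label{stable}
\delta_mx_V=\delta_mx_B\quad\text{for all sufficiently large } m.
\end{equation}
Choose distinct $\beta_m,\gamma_m\in\delta_mx_B$ with $\beta_m>m$, and with $\gamma_m>m$ if $j=3$. Restricting $m$ further, we may assume that either $\gamma_m\to\infty$, or else $j=4$ and $\gamma_m$ has a fixed value $\gamma$. In the latter case put $\gamma v=0$ at the outset.

Start with $V_\emptyset=B$. At stage $n$, take $m$ so large that~(\ref{stable}) holds for all the $V_s$, that $\beta_m\notin\Gamma$, and that $\gamma_m\notin\Gamma$ if $\gamma_m\to\infty$. Put $\alpha_n=\delta_m$, and extend $v$ so that it takes $\{\beta_m,\gamma_m\}$ onto $D_n$.

In either case, finally extend $v$ to $\Omega$ and put $nu=\alpha_n$. For $g\in N_j$, the closures in $P$ of the sets $V_{(0g,\dots,ng)}$ meet in a single point $y(g)$, which depends continuously on $g$. We have $g=ux_{y(g)}v$. Take $K=\{x_{y(g)}:g\in N_j\}$.
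\end{proof}

\section{Dispersing infinite sets}

We now show that $\sigma$-$1$-smallness is the only obstruction to generating $E$ from $N_2$ and an analytic set. The construction resembles the proof of Kechris's theorem~\cite{K77} on analytic sets not covered by countably many compact sets. One map from the set will be used twice. Its first application moves a point to a later block of coordinates, and its second reads off information stored in that block.

\begin{proposition}\label{jump}
If $X\subseteq E$ is analytic and not $\sigma$-$1$-small, then $E=uN_2Xv_1Xv_2$ for some $u,v_1,v_2\in E$.
\end{proposition}

\begin{proof}
Let $X$ be the range of a complete family $(x_y)_{y\in P}$. By Lemma~\ref{kernel}, there is a nonempty closed $Y\subseteq P$ such that $x_V$ disperses an infinite set for every piece $V$ of $Y$.

Let $\mathcal T$ be the set of finite sequences $(a_0,\dots,a_r)$ of integers with $0=a_0<\dots<a_r$. Only finitely many have a given last entry, so we can list them in order of last entries. Following this list, we choose for each $s\in\mathcal T$ a piece $V_s$ of $Y$, and then an injective $\tau_s\in E$ whose image is dispersed by $x_{V_s}$.

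Put $V_{(0)}=Y$. Suppose that $t$ is obtained by appending $b$ to a sequence $s$ with last entry $a$. Choose $y\in V_s$ so that the points
\[
\beta(t,n)=n\tau_sx_y\qquad(a\leq n<b)
\]
differ from each other and from the finitely many points $\beta(t',n')$ defined earlier. Let $V_t\subseteq V_s$ be an open neighborhood of $y$ in $Y$, of diameter at most $2^{-b}$, on which these equations continue to hold.

Let $w_0,w_1,\dots$ list the finite sequences of elements of $\Omega$, each infinitely often; their entries are indexed from $0$. The points $\beta(t,n)$ are all distinct. So there are $v_1,v_2\in E$ such that, for $t=(\dots,a,b)$,
\[
\beta(t,n)v_1=(b+n)\tau_t\qquad\text{and}\qquad\beta(t,a+n)v_2=w_b(n)
\]
whenever both sides are defined.

Let $f\in E$. Put $a_0=0$ and $a_1=1$. For $i\geq1$, choose $a_{i+1}\geq2a_i$ with $w_{a_{i+1}}=(0f,\dots,(a_i-1)f)$. Let $s_i=(a_0,\dots,a_i)$, and let $x=x_y$, where $y$ is the common point of the closures of the $V_{s_i}$. Define $e\in E$ by $ne=n\tau_{s_i}$ for $a_i\leq n<a_{i+1}$. For such $n$ we have $a_{i+1}\leq a_{i+1}+n<a_{i+2}$, and so
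\begin{align*}
nex&=\beta(s_{i+1},n), & nexv_1&=(a_{i+1}+n)\tau_{s_{i+1}},\\
nexv_1x&=\beta(s_{i+2},a_{i+1}+n), & nexv_1xv_2&=w_{a_{i+2}}(n)=nf.
\end{align*}
Thus $f=exv_1xv_2$.

Whatever $f$ is, $ne$ is one of the finitely many points $n\tau_s$ with $s$ ending in a number $\leq n$. So the maps $e$ form a $2$-small set, which lies in some $uN_2$ by Proposition~\ref{upper}.
\end{proof}

\section{Main results}

\begin{theorem}\label{main}
Let $M$ be an analytic subset of $E$, for instance a closed submonoid.
\begin{enumerate}
\item[\rm(i)] For $j\in\{2,3,4\}$, the following are equivalent:
\begin{enumerate}
\item[\rm(a)] $N_j\preq M$;
\item[\rm(b)] $N_j\subseteq uMv$ for some $u,v\in E$;
\item[\rm(c)] $M$ contains a $j$-wide closed subset of $E$.
\end{enumerate}
For $j=2$, they are also equivalent to
\begin{enumerate}
\item[\rm(d)] $M$ has uncountably many germs at some ultrafilter.
\end{enumerate}
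\item[\rm(ii)] For $j\in\{2,3,4\}$, we have $M\approx N_j$ if and only if $M$ is $\sigma$-$j$-small and contains a $j$-wide closed subset of $E$. Also, $M\approx N_5$ if and only if $M$ is countable.
\item[\rm(iii)] The following are equivalent:
\begin{enumerate}
\item[\rm(a)] $M\approx E$;
\item[\rm(b)] $E=u_0Mu_1Mu_2Mu_3$ for some $u_0,\dots,u_3\in E$;
\item[\rm(c)] $M$ has uncountably many germs at some ultrafilter and is not $\sigma$-$1$-small.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Lemma~\ref{sufficient} gives (c)$\Rightarrow$(b), and (b)$\Rightarrow$(a) is trivial. Assume (a). By Lemmas~\ref{necessary} and~\ref{sufficient}, $N_j\preq K$ for some compact $K\subseteq M$. By Lemma~\ref{necessary}, applied to the inclusion of $K$ in $E$, some subset of $K$ is $j$-wide. Its closure is also $j$-wide, which gives (c).

Let $j=2$. The maps $n\mapsto\lfloor rn\rfloor$, for real $r\in[0,1]$, lie in $N_2$ and have distinct germs at any nonprincipal $p$. So (b) implies that $M$ has uncountably many germs at $pu$. Conversely, assume (d), and let $M$ be the range of a complete family $(x_y)_{y\in P}$. Take an uncountable subset of $P$ on which the germs of the $x_y$ are distinct. By Lemma~\ref{kernel}, it has a nonempty subset all of whose pieces are uncountable. The family is $2$-wide on this subset, and Lemma~\ref{sufficient} gives (b).

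(ii) Combine (i) with Proposition~\ref{upper}. The last assertion is Sierpi\'nski's theorem.

(iii) Part (i) and Lemmas~\ref{product} and~\ref{cover} give (a)$\Rightarrow$(c). If (c) holds, then $N_2\subseteq u'Mv'$ by (i), and substituting this in Proposition~\ref{jump} gives (b). Finally, (b)$\Rightarrow$(a) is trivial.
\end{proof}

\begin{theorem}\label{rank}
Let $M$ be an analytic subset of $E$. If $M$ has only countably many germs at each ultrafilter, then its relative rank is $\cc$. Otherwise, its relative rank is $\dd$ if $M$ is $\sigma$-$1$-small, and at most $2$ if it is not.
\end{theorem}

\begin{proof}
By~(\ref{germ}), having countably many germs at each ultrafilter is preserved by products of sets. So in the first case, $\langle M\cup U\rangle$ has at most $|U|+\aleph_0$ germs at each ultrafilter. But $E$ has $\cc$ germs at a nonprincipal one, and $|E|=\cc$.

Otherwise $N_2\preq M$, by Theorem~\ref{main}(i). Now $E$ is a union of $\dd$ sets that are $2$-small, and each of these lies in some $uN_2$. So the relative rank is at most $\dd$. If $M$ is $\sigma$-$1$-small, it is at least $\dd$, by Lemmas~\ref{product} and~\ref{cover}. If not, Theorem~\ref{main}(iii) and Sierpi\'nski's theorem apply.
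\end{proof}

Mesyan's conditions on stabilizers imply ours, as follows. Here $\Sigma$ and $\Gamma$ range over finite subsets of $\Omega$.

\begin{proposition}\label{recover}
Let $M$ be a closed submonoid with dense a.e.\ injective maps.
\begin{enumerate}
\item[\rm(i)] If every $M_{(\Sigma)}$ has an infinite forward orbit, then $M$ is not $\sigma$-$1$-small.
\item[\rm(ii)] If no $M_{(\Sigma)}$ is $3$-small, then $M$ is $2$-wide.
\item[\rm(iii)] If for all $\Sigma,\Gamma$ there is an $\alpha$ with $\alpha M_{(\Sigma)}\not\subseteq\Gamma\cup\{\alpha\}$, then $M$ is $3$-wide.
\item[\rm(iv)] If no $M_{(\Sigma)}$ is trivial, then $M$ is $4$-wide.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $V_1,\dots,V_r$ be pieces of $M$, and let $m\in\omega$. Choose a.e.\ injective maps $g_i\in V_i$. Take $\Sigma$ so large that each $M_{(\Sigma)}g_i$ lies in $V_i$, and that $\Sigma$ contains all fibers of the $g_i$ that have more than one point or lie over $\{0,\dots,m\}$. A witness to wideness is then given by any $\alpha$ with $|\alpha M_{(\Sigma)}|>m+|\Sigma|$ in (ii), with $\alpha M_{(\Sigma)}\not\subseteq\Sigma\cup\{\alpha\}$ in (iii), and with $\alpha M_{(\Sigma)}\neq\{\alpha\}$ in (iv).

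For (i), consider a piece containing $M_{(\Sigma)}g$, with $g$ a.e.\ injective. Recursively choose $\alpha_n$ with an infinite forward orbit under the stabilizer $M_n$ of $\Sigma\cup\{\alpha_0,\dots,\alpha_{n-1}\}$. Given $\Gamma$, we can successively choose a.e.\ injective $h_n\in M_n$ so that $h_n\cdots h_0g$ takes $\alpha_0,\dots,\alpha_n$ to distinct points outside $\Gamma$, because $h_{n-1}\cdots h_0g$ has finite fibers. So the piece disperses the infinite set $\{\alpha_n:n\in\omega\}$, and Lemma~\ref{notsmall} applies.
\end{proof}

With Theorem~\ref{main}, this gives the lower bound in each case of the classification in~\cite{M}. In case $j\in\{2,3,4\}$ of that classification some stabilizer is $j$-small, and in case $5$ some stabilizer is trivial. So large stabilizers supply the matching upper bounds, and Mesyan's theorem follows.

\section{An example}

\begin{proposition}
There is a closed submonoid $M\approx E$ such that $E\neq u_0Mu_1Mu_2$ for all $u_0,u_1,u_2\in E$.
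\end{proposition}

\begin{proof}
Let $W$ be the set of finite binary strings, and take $\Omega=W\sqcup(W\times W)\sqcup\{*\}$. Let $z$ be the constant map with value $*$. Let $K$ consist of the maps that take each $t\in W$ to a pair $(t,t')$ with $|t'|=|t|$, and all other points to $*$. Then $K$ is compact and $2$-wide.

For each binary sequence $\xi$ with infinitely many ones, define $x_\xi\in E$ as follows. An initial segment $t$ of $\xi$ goes to $(t,t')$, where $t'$ is the shortest initial segment of $\xi$ that is longer than $t$ and ends in $1$. All other points go to $*$. Let $Y$ be the set of these maps. If a sequence $x_{\xi_k}$ converges, then by induction on $i$ the position of the $i$th one in $\xi_k$ is eventually constant. Hence $Y$ is closed. Each piece of $Y$ contains, for some $t$, all $x_\xi$ with $\xi$ extending $t$, and so disperses $\{t,t0,t00,\dots\}$.

Any product of two members of $K\cup Y\cup\{z\}$ is $z$. So $M=\{1,z\}\cup K\cup Y$ is a closed submonoid, and $M\approx E$ by Lemma~\ref{notsmall} and Theorem~\ref{main}.

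Fix $u_0,u_1,u_2$, and consider the injective maps $f=u_0gu_1hu_2$ with $g,h\in M$. If $g=x_\xi$, then $\Omega u_0$ is infinite, and all but at most one of its points are initial segments of $\xi$. At most one $\xi$ has this property. Since $C=\{1,z\}\cup K$ is $2$-small, it follows that $u_0gu_1$ lies in a $2$-small set $C'$ independent of $f$.

Enumerate $\Omega$ as $\alpha_0,\alpha_1,\dots$. Choose $\ell_0<\ell_1<\cdots$ so that all strings in $W\cap\alpha_nC'$ are shorter than $\ell_n$, and form the finite sets
\[
\Gamma_n=\alpha_nC'C\cup\{*\}\cup\{(t,t'):|t|,|t'|<\ell_{n+1}\}.
\]
We claim that $\alpha_nf\in\Gamma_nu_2$ for some $n$. If $h\in C$, any $n$ will do. If $h=x_\xi$, take an initial segment of $\xi$ that ends in $1$ and has length $b\geq\ell_0$, and use the $n$ with $\ell_n\leq b<\ell_{n+1}$. This proves the claim. But some injective map takes every $\alpha_n$ outside $\Gamma_nu_2$, and this map is not in $u_0Mu_1Mu_2$.
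\end{proof}

The closed submonoid $Y\cup\{1,z\}$ has countably many germs at each ultrafilter, since a nonprincipal ultrafilter contains the set of initial segments of at most one $\xi$. Together with $N_2$, it shows that neither half of condition (c) in Theorem~\ref{main}(iii) implies the other.

\section{Dropping one hypothesis}

In this section a \emph{tree} is a connected acyclic graph with vertex set $\omega$, and $G\sqsubseteq H$ means that $G$ is isomorphic to an induced subgraph of $H$. A preorder on a Polish space $P$ is \emph{analytic} if it is an analytic subset of $P\times P$.

\begin{theorem}[{\rm Louveau and Rosendal \cite[Theorem 3.1]{LR}}]\label{LR}
For every analytic preorder $R$ on a Polish space, there is a Borel assignment of trees $G_a$ to its points such that $a\mathrel{R}b$ if and only if $G_a\sqsubseteq G_b$.
\end{theorem}

Let $F$ be the set of subsets of $\omega$ of size $1$ or $2$. Let $D$ be the set of pairs $(s,i)$, where $s$ is a finite sequence from $F$ and $i\in\omega$. We identify $D$ with the set of odd integers $\geq3$, and order it accordingly. For $\xi\in F^\omega$ put
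\[
B_\xi=\{((\xi_0,\dots,\xi_{n-1}),i):n\in\omega,\ i\in\xi_n\}\subseteq D.
\]
For a tree $G$, let $F_G\subseteq F$ consist of all singletons and all edges of $G$. Put $X_G=\{\chi_{B_\xi}:\xi\in F_G^\omega\}$, where $\chi_B\in E$ is the characteristic function of $B$.

Call a subset of $E$ \emph{$H$-local} if it can be written as $\{f_\eta:\eta\in F_H^\omega\}$ in such a way that, for each $\alpha\in\Omega$, there is a $d\in D$ for which $\alpha f_\eta$ depends only on whether $d\in B_\eta$.

\begin{lemma}\label{decode}
Let $G$ and $H$ be trees. Let $L\subseteq E$ be the union of a countable set and countably many $H$-local sets of maps with finite image. If $X_G\preq L$, then $G\sqsubseteq H$.
\end{lemma}

\begin{proof}
Let $X_G\subseteq\langle L\cup U\rangle$, where $U$ is countable and includes the countable part of $L$. Each member of $\langle L\cup U\rangle\setminus\langle U\rangle$ has the form $ufv$, with $u\in\langle U\rangle$ and $f$ in one of the given $H$-local sets. As $f$ has finite image, $v$ may be taken to be eventually zero. Singletons are $H$-local, and $uZv$ is $H$-local whenever $Z$ is. Hence countably many $H$-local sets cover $X_G$.

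Give $F_G$ the discrete topology. By the Baire category theorem, one of these sets, $Z=\{f_\eta\}$, is such that $\{\xi:\chi_{B_\xi}\in Z\}$ is dense among the extensions in $F_G^\omega$ of some finite sequence $s$. So for each $e\in F_G$ there is an $\eta(e)\in F_H^\omega$ such that $(s,i)f_{\eta(e)}$ is $1$ for $i\in e$ and $0$ for $i\notin e$.

Let $d_i=(t_i,k_i)\in D$ be the element on which $(s,i)f_\eta$ depends. For each $i$, the condition $d_i\in B_{\eta(e)}$ is then equivalent to $i\in e$ for all $e$, or to $i\notin e$ for all $e$. If $i,i',i''$ are distinct, passing from $e=\{i\}$ to $e=\{i''\}$ changes this condition for $d_i$ but not for $d_{i'}$. So the $d_i$ are distinct.

Now let $\{i,i'\}$ be an edge of $G$. Taking $e=\{i,i'\},\{i\},\{i'\},\{i''\}$ shows that every subset of $\{d_i,d_{i'}\}$ is its intersection with some $B_\eta$, $\eta\in F_H^\omega$. This forces $t_i=t_{i'}$. For otherwise, if say $|t_i|\leq|t_{i'}|$, the condition $d_{i'}\in B_\eta$ would make $t_{i'}$ an initial segment of $\eta$, and would thereby decide whether $d_i\in B_\eta$. Since some $B_\eta$ contains both $d_i$ and $d_{i'}$, the pair $\{k_i,k_{i'}\}$ is an edge of $H$.

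As $G$ is connected, all the $t_i$ are equal. So $i\mapsto k_i$ is injective and preserves edges. It preserves non-edges as well, because $G$ is connected and $H$ is acyclic.
\end{proof}

An assignment of closed sets $L_G$ is called \emph{Borel} if $\{G:L_G\cap O\neq\emptyset\}$ is Borel for each open $O\subseteq E$.

\begin{theorem}\label{trees}
There are Borel assignments, to each tree $G$, of a closed submonoid $L_G$ with large stabilizers and a closed submonoid $L'_G$ with dense a.e.\ injective maps, such that
\[
G\sqsubseteq H\iff L_G\preq L_H\iff L'_G\preq L'_H.
\]
\end{theorem}

\begin{proof}
Let $\mathcal B_G$ consist of the sets $B\subseteq D$ each of whose finite initial segments is an initial segment of some $B_\xi$ with $\xi\in F_G^\omega$. This collection is compact in $2^D$ and closed under taking initial segments.

The infinite members of $\mathcal B_G$ are just the $B_\xi$. Indeed, if $B\in\mathcal B_G$ is infinite, then the sequences occurring in $B$ are pairwise comparable and each occurs at most twice, so their union is some $\xi\in F_G^\omega$. Given $d=(t,k)\in D$, choose $(s,i)\in B$ greater than $d$ with $|s|>|t|$, and choose $B_\eta$ agreeing with $B$ up to and including $(s,i)$. Both $\eta$ and $\xi$ extend $s$, so $d\in B$ if and only if $d\in B_\xi$.

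To define $L_G$, choose disjoint infinite sets $\Lambda_n\subseteq\{n+1,n+2,\dots\}$ for $n\in\omega$. Put $\lambda_n=\min\Lambda_n$, and regard $\Lambda_n\setminus\{\lambda_n\}$ as an order-isomorphic copy of $D$. Let $g_{n,B}$ fix $0,\dots,n$, take the copy of $B$ in $\Lambda_n$ to $\lambda_n$, and take everything else to $0$. Set
\[
L_G=\{1\}\cup\{g_{n,B}:n\in\omega,\ B\in\mathcal B_G\}.
\]
If $m\geq n$, then $g_{n,B}g_{m,C}$ is $g_{n,B}$ or $g_{n,\emptyset}$. If $m<n$, it is $g_{m,C'}$ for an initial segment $C'$ of $C$. So $L_G$ is a submonoid. It is compact, since $g_{n,B}\to1$ uniformly in $B$. For any $m<n$ there are $u,v\in E$ with $g_{m,B}=ug_{n,B}v$ for all $B$. Since the stabilizer of $\{0,\dots,n\}$ contains all $g_{k,B}$ with $k\geq n$, the monoid $L_G$ has large stabilizers. Also, there are $u,v$ with $\chi_B=ug_{0,B}v$ for all $B$, so $X_G\preq L_G$.

For $n,k\geq2$, let $h_{n,B}$ agree with $\chi_B$ below $n$ and take each $\alpha\geq n$ to $2\alpha$. Let $z_{n,k}$ be zero below $n$ and take each $\alpha\geq n$ to $2^k\alpha$. Set
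\[
L'_G=\{1\}\cup\{\chi_B,\ h_{n,B},\ z_{n,k}:B\in\mathcal B_G,\ n,k\geq2\}.
\]
The nonidentity members have images disjoint from $D$, so a product of two of them is $\chi_\emptyset$ or some $z_{n,k}$. For fixed $n$, the maps $h_{n,B}$ and $z_{n,k}$ form a closed set, and any limit of such maps with $n\to\infty$ is a $\chi_B$ with $B\in\mathcal B_G$. Thus $L'_G$ is a closed submonoid. Its a.e.\ injective members are dense, because $h_{n,B}\to\chi_B$. It contains $X_G$, and $L'_G\setminus X_G$ is countable.

Each of the two monoids has a dense subset obtained by allowing only finite $B$. For finite $B$, the condition $B\in\mathcal B_G$ is open in $G$. So both assignments are Borel.

The sets $L_H$ and $L'_H$ satisfy the hypothesis of Lemma~\ref{decode}. Hence each of $L_G\preq L_H$ and $L'_G\preq L'_H$ implies $G\sqsubseteq H$. Conversely, an embedding of $G$ in $H$, applied to all entries, induces a map $\xi\mapsto\xi'$ from $F_G^\omega$ to $F_H^\omega$ and an injection $\phi:D\to D$. The preimage of $B_{\xi'}$ under $\phi$ is $B_\xi$. Let $u$ act as $\phi$ on $D$, and let $u_n$ act as $\phi$ on the copy of $D$ in $\Lambda_n$, each fixing all other points. Then $\chi_{B_\xi}=u\chi_{B_{\xi'}}$ and $g_{n,B_\xi}=u_ng_{n,B_{\xi'}}$. This accounts for all but countably many members of $L'_G$ and $L_G$, so $L'_G\preq L'_H$ and $L_G\preq L_H$.
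\end{proof}

\begin{corollary}\label{wild}
Every analytic preorder is Borel reducible to $\preq$ on the closed submonoids with large stabilizers, and also to $\preq$ on those with dense a.e.\ injective maps. Each of these two collections contains antichains of size $\cc$ and chains ordered like the real line. The closed submonoids of $E$ fall into exactly $\cc$ classes.
\end{corollary}

\begin{proof}
Combine Theorems~\ref{LR} and~\ref{trees}, and apply the result to equality and to the usual ordering on $\mathbb R$. There are only $\cc$ closed subsets of $E$.
\end{proof}

Some analytic equivalence relations have non-Borel classes, whereas isomorphism classes of countable structures are Borel~\cite{K}. So on neither collection can countable structures, up to isomorphism, be assigned in a Borel way as complete invariants for $\approx$.

\section{Branches}

We end with two more of the questions in~\cite{MMMP}. As in that paper, we use the almost disjoint family of branches of the binary tree.

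Let $W$ again be the set of finite binary strings, and take $\Omega=W\sqcup\{\circ,\bullet\}$. For $\xi\in2^\omega$, let $b_\xi$ take the initial segments of $\xi$ to $\bullet$ and all other points to $\circ$. Let $z$ be the constant map with value $\circ$. For each $Z\subseteq2^\omega$, the set $T_Z=\{1,z\}\cup\{b_\xi:\xi\in Z\}$ is a submonoid.

Given a finite $U\subseteq E$, put $U'=\langle U\cup\{z\}\rangle$ and $S(\xi,U)=U'b_\xi E$. These sets are countable, and
\begin{equation}\label{branch}
\langle T_Z\cup U\rangle\subseteq U'\cup\bigcup_{\xi\in Z}S(\xi,U).
\end{equation}
Call an expression $ub_\xi v$, with $u\in U'$ and $v\in E$, \emph{degenerate} if ${\circ}v={\bullet}v$ or if $\Omega u$ contains only finitely many initial segments of $\xi$. The members of $U'$ and the maps with a degenerate expression form a countable set $C_U$. In a nondegenerate expression $f=ub_\xi v$, the branch $\xi$ is determined by $f$, $u$, and ${\bullet}v$. Hence a map outside $C_U$ lies in $S(\xi,U)$ for only countably many $\xi$.

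\begin{proposition}
The power set of $\mathbb R$, ordered by inclusion, embeds in the submonoids of $E$ under $\preq$. In particular, there are exactly $2^{\cc}$ classes of submonoids.
\end{proposition}

\begin{proof}
List the pairs consisting of a real number and a finite subset of $E$ as $(r_\iota,U_\iota)$, $\iota<\cc$. Recursively choose $\xi_\iota$ so that $b_{\xi_\iota}\notin C_{U_\iota}$ and, for all $\kappa<\iota$,
\[
b_{\xi_\iota}\notin S(\xi_\kappa,U_\iota)\quad\text{and}\quad b_{\xi_\kappa}\notin S(\xi_\iota,U_\kappa).
\]
At each step fewer than $\cc$ branches are excluded. For $I\subseteq\mathbb R$ put $Z(I)=\{\xi_\iota:r_\iota\in I\}$. If $I\subseteq J$, then $T_{Z(I)}\subseteq T_{Z(J)}$. If $r\in I\setminus J$ and $U$ is finite, take $\iota$ with $(r_\iota,U_\iota)=(r,U)$. By~(\ref{branch}), $b_{\xi_\iota}\notin\langle T_{Z(J)}\cup U\rangle$. So $T_{Z(I)}\not\preq T_{Z(J)}$.
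\end{proof}

\begin{proposition}
The compact submonoid $T=T_{2^\omega}$ satisfies $\{1\}\prec T$, and no analytic set $X$ satisfies $\{1\}\prec X\prec T$.
\end{proposition}

\begin{proof}
The first assertion holds because $T$ is uncountable. Let $X\preq T$ be analytic and uncountable. By~(\ref{branch}), there are $u,v$ such that the analytic set of $\xi$ for which $ub_\xi v$ is nondegenerate and lies in $X$ is uncountable. Let $Q$ be a nonempty perfect subset of this set.

Recursively choose $e(t)\in\Omega u$ for $t\in W$, each an initial segment of a member of $Q$, so that $e(t0)$ and $e(t1)$ are incomparable extensions of $e(t)$. Choose $u'\in E$ such that $u'u$ takes each $t\in W$ to $e(0t)$, and takes $\circ$ and $\bullet$ to $e(1)$. Choose $v'$ such that $vv'$ fixes $\circ$ and $\bullet$. Given $\eta\in2^\omega$, let $\xi\in Q$ be the union of the strings $e(0t)$ over the initial segments $t$ of $\eta$. Then $b_\eta=u'(ub_\xi v)v'\in u'Xv'$. Hence $T\preq X$.
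\end{proof}

\end{document}
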